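\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conv}[equation]{Convention}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sq}{\operatorname{Sq}_{A/\K}}
\newcommand{\TwInd}{\operatorname{TwInd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{\mathrm{f}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
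\newcommand{\tA}{\tilde{A}}
\newcommand{\Aen}{\tilde{A}^{\mathrm{en}}}
\newcommand{\Pen}{P^{\mathrm{en}}}

\title[Existence and Uniqueness of Rigid Dualizing Complexes]
{A Short Proof of the Existence and Uniqueness of Rigid Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a regular noetherian ring of finite Krull dimension, and let $A$
be an essentially finite type $\K$-ring, not necessarily flat. We give a short
proof that $A$ has a rigid dualizing complex relative to $\K$, unique up to a
unique rigid isomorphism. The proof rests on one observation: for the dual of
a complex, the K\"unneth homomorphism is already the K-injective resolution
required by the definition of the squaring operation. Existence and uniqueness
are both read off from this resolution.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
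\section{Introduction}

Dualizing complexes have been a basic tool of Grothendieck Duality since the
book \cite{RD}. They are not unique: they can be shifted, twisted by invertible
modules, and acted on by units. M. Van den Bergh \cite{VdB} introduced
\emph{rigidity} to single out one of them, for algebras over a field.
A. Yekutieli and J.J. Zhang \cite{YZ1, YZ2} extended the notion to commutative
rings over a regular base, where the lack of flatness calls for differential
graded (DG) rings. Their proofs had gaps, and the theory was rebuilt in
\cite{Ye2} and by M. Ornaghi, S. Singh and Yekutieli in \cite{OSY}.

The aim of this paper is a short proof of the main theorem of \cite{OSY},
which is Theorem 11.3 there.

\begin{thm} \label{thm:main}
Let $\K$ be a nonzero regular noetherian ring of finite Krull dimension, and
let $A$ be an essentially finite type $\K$-ring. There exists a rigid
dualizing complex $(R, \rho)$ over $A$ relative to $\K$. If $(R', \rho')$ is
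another one, then there is exactly one rigid isomorphism
$(R, \rho) \iso (R', \rho')$.
\end{thm}

Two earlier proofs are the closest to ours. The proof in \cite{OSY} factors
$\K \to A$ into a polynomial extension, a surjection and a localization, and
carries a rigidifying isomorphism across each of them. This draws on theories
of rigidity for finite, essentially smooth and essentially \'etale
homomorphisms. Uniqueness is a separate argument, adapted from
\cite[Theorem 13.5.4]{Ye3}, which starts from the classification of dualizing
complexes.

The other proof, the shortest we know of, combines the work of L. Avramov,
S. Iyengar, J. Lipman and S. Nayak \cite{AILN} with its sequel \cite{AIL}.
The first paper studies relative dualizing complexes by means of the homological
theory of smoothness, and proves a reduction formula for derived Hochschild
cohomology \cite[Theorem 4.1]{AILN}. The second develops reflexivity and
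rigidity with respect to a semidualizing complex, and deduces a generalization
of Theorem \ref{thm:main} to Gorenstein base rings \cite[Theorem 8.5.6]{AIL}.
In later work, L. Shaul interpreted the reduction formula as a monoidal
structure whose unit is the rigid dualizing complex \cite{Sh1}, and extended
the theory to DG rings \cite{Sh2}. A similar monoidal structure is used for
$F$-finite rings in \cite{BBST}.

Our strategy is as follows. Write $A$ as a quotient of a localized polynomial
ring $P$ in $n$ variables, let $\Pen := P \ot_{\K} P$, and let $J$ be a
K-injective resolution of $\Pen[2n]$. Every module in the proof is a module over
$\Pen$, so the single functor $(-)^{\dag} := \Hom_{\Pen}(-, J)$ dualizes all
of them. If $F$ is a resolution of $M \in \Dbf(A)$, then
$(F \ot_{\K} F)^{\dag}$ is a K-injective resolution of
$M^{\dag} \Lot_{\K} M^{\dag}$. One Hom-tensor adjunction then computes the
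square:
\begin{equation} \label{eqn:intro}
\Sq(M^{\dag}) \cong (M \Lot_A M)^{\dag} .
\end{equation}
The case $M = A$ gives existence. The case $M = (R')^{\dag}$ gives
$R' \cong R$. Functoriality at $M = A$ gives the unique rigid isomorphism.

Thus nothing is carried along a chain of ring homomorphisms. We use no
differential forms, no theory of smooth or \'etale homomorphisms, no derived
tensor evaluation, and no classification of dualizing or rigid complexes.
Apart from the definition of the square, the inputs are the textbook facts of
Section \ref{sec:facts} and the Koszul complex on a sequence of variables.

What we claim as new is only this proof. Formula (\ref{eqn:intro}) is known as
a consequence of \cite[Theorem 4.1]{AILN}, and it appears in this symmetric form
in \cite{Sh1}. The Koszul calculation is classical. K\"unneth homomorphisms like
ours are used for finite ring homomorphisms in \cite{YZ1},
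\cite[Section 3]{OSY} and \cite[Section 3]{Sh2}. Our point is that applying one
to an arbitrary $M$, with values in $J$, makes the rest of the machinery
unnecessary. The reformulation of rigidity in formula (\ref{eqn:uniq}) is that of
\cite{AIL}, and the final calculation with units goes back to \cite{Ye1}.

The paper is arranged as follows. Sections \ref{sec:facts} and \ref{sec:square}
contain standard facts and definitions. The proof itself occupies Section
\ref{sec:dual}, which establishes (\ref{eqn:intro}), and Section \ref{sec:main},
which deduces Theorem \ref{thm:main}. Section \ref{sec:twind} recalls how the
twisted induction pseudofunctor follows. The further results of \cite{OSY}, such
as those on rigid traces and \'etale localization, are not reproved here.

\section{Background on DG Modules and Dualizing Complexes} \label{sec:facts}

This section fixes notation and lists the general facts to be used. The book
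\cite{Ye3} is our reference for DG modules and derived categories.

\begin{conv} \label{conv:main}
Rings are commutative. DG rings are concentrated in degrees $\leq 0$, are graded
commutative, and their odd elements have square zero. The base ring $\K$ is as
in Theorem \ref{thm:main}. The ring $A$ is an essentially finite type (EFT)
$\K$-ring, i.e.\ a localization of a finitely generated $\K$-ring.
\end{conv}

The derived category of a DG ring $C$ is $\D(C)$. For a noetherian ring $C$, the
subscript in $\Df(C)$ means that all cohomology modules are finitely generated,
and the superscripts $\mathrm{b}, +, -$ are the usual boundedness conditions.

A DG $C$-module $X$ is \emph{K-projective}, \emph{K-injective} or \emph{K-flat}
if, respectively, the functor $\Hom_C(X, -)$, $\Hom_C(-, X)$ or $X \ot_C (-)$
preserves acyclicity. K-projective and K-injective resolutions always exist. A
K-projective DG module is K-flat, and morphisms out of it in $\D(C)$ are homotopy
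classes of homomorphisms. We need two more facts on resolutions.

\begin{itemize}
\item[(R1)] Every ring homomorphism $P \to A$ factors as $P \to \tA \to A$,
where $\tA$ is a DG ring whose components are free $P$-modules, and $\tA \to A$ is
a surjective quasi-isomorphism. This is the usual semi-free resolution, built by
adjoining variables; see \cite[Theorem 3.21(1)]{Ye2}.

\item[(R2)] If $\tA \to A$ is a quasi-isomorphism of DG rings, then restriction
$\D(A) \to \D(\tA)$ is an equivalence. It preserves $\RHom$, and its quasi-inverse
is $A \Lot_{\tA} (-)$. See \cite[Theorem 12.7.2]{Ye3}.
\end{itemize}

\begin{dfn}
A complex $R \in \Dbf(A)$ is \emph{dualizing} if it has finite injective
dimension and the homothety morphism $A \to \RHom_A(R, R)$ is an isomorphism.
\end{dfn}

In particular, the endomorphism ring of $R$ in $\D(A)$ is $A$. The next facts are
in \cite[Section V.2]{RD}; see also \cite[Section 13.1]{Ye3}.

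\begin{itemize}
\item[(D1)] A regular noetherian ring $P$ of finite Krull dimension has finite
global dimension. Hence every shift of $P$ is a dualizing complex over $P$, and
every object of $\Dbf(P)$ is isomorphic to a bounded complex of finitely generated
projective modules.

\item[(D2)] If $P \to A$ is a finite homomorphism of noetherian rings and $W$ is
dualizing over $P$, then $\RHom_P(A, W)$ is dualizing over $A$.

\item[(D3)] If $R$ is dualizing over $A$, then $\RHom_A(-, R)$ preserves
$\Dbf(A)$ and exchanges $\Df^{+}(A)$ with $\Df^{-}(A)$. For $M \in \Df(A)$ the
evaluation morphism
\[ \ev_M : M \to \RHom_A \bigl( \RHom_A(M, R), R \bigr) \]
is an isomorphism.
\end{itemize}

\section{Squaring and Rigidity} \label{sec:square}

Here we define the terms appearing in Theorem \ref{thm:main}, following
\cite{Ye2} and \cite[Section 2]{OSY}. Convention \ref{conv:main} is assumed from
now on.

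Let $\tA \to A$ be a \emph{K-flat resolution} of $A$ over $\K$, namely a surjective
quasi-isomorphism of DG $\K$-rings with $\tA$ K-flat over $\K$. Put
$\Aen := \tA \ot_{\K} \tA$. Multiplication gives DG ring homomorphisms
$\Aen \to \tA \to A$.

\begin{dfn} \label{dfn:square}
The \emph{squaring operation} is the functor
\[ \Sq : \D(A) \to \D(A), \quad
\Sq(N) := \RHom_{\Aen}(A, N \Lot_{\K} N) , \]
where $A$ acts through the first argument of $\RHom$.
\end{dfn}

Concretely, choose an isomorphism $N \cong L$ in $\D(\tA)$ with $L$ K-flat over
$\K$, and a K-injective resolution $L \ot_{\K} L \to I$ over $\Aen$. Then
\begin{equation} \label{eqn:recipe}
\Sq(N) \cong \Hom_{\Aen}(A, I) .
\end{equation}
Let $L', I'$ be such choices for another complex $N'$. If a morphism
$\theta : N \to N'$ is represented by a homomorphism $\lambda : L \to L'$, and a
homomorphism $\zeta : I \to I'$ is compatible with $\lambda \ot \lambda$, then
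$\Sq(\theta)$ is represented by $\Hom_{\Aen}(A, \zeta)$.

\begin{dfn} \mbox{}
\begin{enumerate}
\item A \emph{rigid complex} over $A$ relative to $\K$ is a pair $(N, \rho)$, where
$N \in \Dbf(A)$, and $\rho : N \iso \Sq(N)$ is an isomorphism in $\D(A)$. It is a
\emph{rigid dualizing complex} if $N$ is dualizing.

\item A \emph{rigid morphism} $(N, \rho) \to (N', \rho')$ is a morphism
$\theta : N \to N'$ in $\D(A)$ satisfying
$\rho' \circ \theta = \Sq(\theta) \circ \rho$.
\end{enumerate}
\end{dfn}

The definition in \cite{OSY} also asks that $N$ have finite flat dimension over
$\K$. This is automatic, since $\K$ has finite global dimension.

\begin{rem} \label{rem:choice}
The functor called $\Sq$ in \cite{Ye2, OSY} comes, by its definition, with an
isomorphism to the functor of Definition \ref{dfn:square} for every choice of
$\tA$. An isomorphism of functors $\eta$ replaces $(N, \rho)$ by
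$(N, \eta_N \circ \rho)$, and does not change the rigid morphisms. So it is enough
to prove Theorem \ref{thm:main} for one resolution $\tA$ of our choice.

The delicate result of \cite{Ye2}, that these isomorphisms can be chosen
coherently, plays no role here. The mere existence of an isomorphism between the
functors attached to two resolutions is easy: a semi-free resolution of $A$ over
$\K$ maps quasi-isomorphically to both, and (R2) applies to the induced
quasi-isomorphisms between the DG rings $\Aen$.
\end{rem}

\section{The Square of a Dual Complex} \label{sec:dual}

This section contains the main calculation, Theorem \ref{thm:dual}. The following
setup is used here and in Section \ref{sec:main}.

\begin{setup} \label{set:main}
Since $A$ is EFT, we can choose a surjective $\K$-ring homomorphism $P \to A$,
where $P$ is the localization of $\K[t_1, \ldots, t_n]$ at a multiplicatively
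closed set $S$. The ring $P$ is flat over $\K$, and regular of finite Krull
dimension. Choose $P \to \tA \to A$ as in (R1). Then $\tA$ is K-projective over $P$
and K-flat over $\K$, and we use it to compute $\Sq$.

Put $\Pen := P \ot_{\K} P$. The homomorphisms $\Pen \to \Aen \to \tA \to A$ and the
multiplication $\Pen \to P$ make all of these into DG $\Pen$-rings. Put $W := P[n]$,
so that $W \ot_{\K} W \cong \Pen[2n]$, and choose a K-injective resolution
\[ \iota : W \ot_{\K} W \to J \]
over $\Pen$. For a DG module $X$ over any DG $\Pen$-ring $C$, define the DG
$C$-module
\[ X^{\dag} := \Hom_{\Pen}(X, J) . \]
\end{setup}

The functor $(-)^{\dag}$ preserves quasi-isomorphisms, so it passes to derived
categories. For DG $C$-modules $X$ and $Y$, Hom-tensor adjunction is an isomorphism
of DG modules
\begin{equation} \label{eqn:adj}
\Hom_C(X, Y^{\dag}) \cong (X \ot_C Y)^{\dag} .
\end{equation}
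It shows that \emph{if $Y$ is K-flat over $C$, then $Y^{\dag}$ is K-injective over
$C$}. In particular $C^{\dag}$ is K-injective over $C$, and
$X^{\dag} \cong \Hom_C(X, C^{\dag})$.

\begin{thm}[Square of a Dual] \label{thm:dual}
Under Setup \ref{set:main}, for every $M \in \Dbf(A)$ there is an isomorphism
\[ \sigma_M : \Sq(M^{\dag}) \iso (M \Lot_A M)^{\dag} \]
in $\D(A)$, functorial in $M$.
\end{thm}

Two lemmas precede the proof.

\begin{lem} \label{lem:koszul}
There is a quasi-isomorphism $\epsilon : W \to P^{\dag}$ of complexes of
$P$-modules.
\end{lem}

\begin{proof}
The ring $P \ot_{\K} \K[t_1, \ldots, t_n]$ is a polynomial ring over $P$ in the
variables $x_i := 1 \ot t_i - t_i \ot 1$, and the multiplication homomorphism to
$P$ sends each $x_i$ to $0$. So the Koszul complex on the $x_i$ resolves $P$ over
this ring. Now invert $1 \ot S$, which already acts invertibly on $P$. We see that
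the Koszul complex $Z$ on the $x_i$ over $\Pen$ is a free resolution of $P$. By
self-duality of the Koszul complex,
\[ P^{\dag} \cong \Hom_{\Pen}(Z, \Pen[2n]) \cong Z[n] \cong P[n] \]
in $\D(\Pen)$. Hence the cohomology of $P^{\dag}$ is $P$, placed in degree $-n$.
This identification is $P$-linear, because $\Pen \to P$ is surjective. A cocycle
representing $1 \in P$ defines $\epsilon$.
\end{proof}

For a complex of $P$-modules $F$ we write $F^{\vee} := \Hom_P(F, W)$. The
\emph{K\"unneth homomorphism} is
\[ \kappa_F : F^{\vee} \ot_{\K} F^{\vee} \to (F \ot_{\K} F)^{\dag}, \quad
f \ot g \mapsto \iota \circ (f \ot g) , \]
with the Koszul sign rule. It is functorial in $F$, and it is $\Aen$-linear when
$F$ is a DG $\tA$-module.

\begin{lem} \label{lem:kunneth}
Let $M \in \Dbf(A)$, and let $F \to M$ be a K-projective resolution over $\tA$.
\begin{enumerate}
\item There is an isomorphism $M^{\dag} \cong F^{\vee}$ in $\D(\tA)$, and $F^{\vee}$
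is K-flat over $\K$.
\item The homomorphism $\kappa_F$ is a K-injective resolution of
$F^{\vee} \ot_{\K} F^{\vee}$ over $\Aen$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $F$ is K-projective over $P$, since
$\Hom_P(F, -) \cong \Hom_{\tA}(F, \Hom_P(\tA, -))$. It also belongs to $\Dbf(P)$.
By (D1) it is therefore homotopy equivalent, over $P$, to a bounded complex $G$ of
finitely generated projective $P$-modules.

\smallskip \noindent
(1) The homomorphisms $\epsilon$ and $F \to M$ induce $\tA$-linear
quasi-isomorphisms
\begin{equation} \label{eqn:zigzag}
F^{\vee} \to \Hom_P(F, P^{\dag}) \cong F^{\dag} \leftarrow M^{\dag} .
\end{equation}
Moreover $F^{\vee}$ is homotopy equivalent over $P$ to $G^{\vee}$, which is a bounded
complex of flat $\K$-modules.

\smallskip \noindent
(2) For a DG $\Aen$-module $X$ we have
$X \ot_{\Aen} (F \ot_{\K} F) \cong (X \ot_{\tA} F) \ot_{\tA} F$, using the two
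actions of $\tA$ on $X$ in turn. So $F \ot_{\K} F$ is K-flat over $\Aen$, and
$(F \ot_{\K} F)^{\dag}$ is K-injective over $\Aen$.

To see that $\kappa_F$ is a quasi-isomorphism we may forget the action of $\tA$.
The source and target of $\kappa_F$, as functors of the complex of $P$-modules $F$,
preserve homotopy equivalences. So we may replace $F$ by $G$. Now $\kappa_G$ is the
composition
\[ G^{\vee} \ot_{\K} G^{\vee} \to
\Hom_{\Pen}(G \ot_{\K} G, W \ot_{\K} W) \to \Hom_{\Pen}(G \ot_{\K} G, J) . \]
The first arrow is bijective, because $G$ is bounded and its terms are summands of
free $P$-modules of finite rank. The second is a quasi-isomorphism, because $\iota$
is one and $G \ot_{\K} G$ is a bounded complex of projective $\Pen$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:dual}}]
Choose a K-projective resolution $F \to M$ over $\tA$. By (R2), the complex
$\bar{F} := A \ot_{\tA} F$ is a K-projective resolution of $M$ over $A$. We define
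$\sigma_M$ to be the composition
\[ \begin{aligned}
\Sq(M^{\dag})
& \cong^{(1)} \Hom_{\Aen} \bigl( A, (F \ot_{\K} F)^{\dag} \bigr)
\cong^{(2)} \bigl( A \ot_{\Aen} (F \ot_{\K} F) \bigr)^{\dag} \\
& \cong^{(3)} (\bar{F} \ot_A \bar{F})^{\dag} = (M \Lot_A M)^{\dag} .
\end{aligned} \]
Here $\cong^{(1)}$ is formula (\ref{eqn:recipe}), with $L := F^{\vee}$ and
$I := (F \ot_{\K} F)^{\dag}$, as permitted by Lemma \ref{lem:kunneth}. Next,
$\cong^{(2)}$ is formula (\ref{eqn:adj}), and $\cong^{(3)}$ comes from the
isomorphism $a \ot (y \ot z) \mapsto (a \ot y) \ot (1 \ot z)$. Both $\cong^{(2)}$
and $\cong^{(3)}$ are isomorphisms of complexes of $A$-modules.

As for functoriality, a morphism $\phi : M \to M'$ in $\Dbf(A)$ is represented by a
homomorphism $\tilde{\phi} : F \to F'$ between the chosen resolutions. By
(\ref{eqn:zigzag}), $\lambda := \tilde{\phi}^{\vee}$ represents $\phi^{\dag}$. By the
functoriality of $\kappa$, the homomorphism
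$\zeta := (\tilde{\phi} \ot \tilde{\phi})^{\dag}$ is compatible with
$\lambda \ot \lambda$. So $\Sq(\phi^{\dag})$ is represented by
$\Hom_{\Aen}(A, \zeta)$. The isomorphisms $\cong^{(2)}$ and $\cong^{(3)}$ turn this
into $(\bar{\phi} \ot_A \bar{\phi})^{\dag}$, where
$\bar{\phi} := A \ot_{\tA} \tilde{\phi}$ represents $\phi$ over $A$.
\end{proof}

\section{Existence and Uniqueness of the Rigid Dualizing Complex}
\label{sec:main}

We keep Setup \ref{set:main}. Each of the three steps below is one application of
Theorem \ref{thm:dual}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}] \mbox{}

\smallskip \noindent
Step 1. We prove existence. Let $R := A^{\dag} \cong \Hom_P(A, P^{\dag})$. By Lemma
\ref{lem:koszul}, $P^{\dag}$ is a K-injective resolution of $P[n]$ over $P$. So
$R \cong \RHom_P(A, P[n])$, and this is a dualizing complex over $A$ by (D1) and (D2).
Since $A \Lot_A A = A$, we have an isomorphism
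\[ \rho := \sigma_A^{-1} : R \iso \Sq(R) . \]
Thus $(R, \rho)$ is a rigid dualizing complex.

\medskip \noindent
Step 2. Let $(R', \rho')$ be any rigid dualizing complex. We show that $R' \cong R$
in $\D(A)$. On $\D(A)$ the functor $(-)^{\dag}$ is $\RHom_A(-, R)$. So by (D3) the
complex $M := (R')^{\dag}$ belongs to $\Dbf(A)$, and $M^{\dag} \cong R'$. There are
isomorphisms
\begin{equation} \label{eqn:uniq}
R' \cong \Sq(M^{\dag}) \cong (M \Lot_A M)^{\dag} \cong \RHom_A(M, R')
\end{equation}
in $\D(A)$. They come, respectively, from $\rho'$, from $\sigma_M$, and from
(\ref{eqn:adj}) with $C = A$ and $X = Y$ a K-projective resolution of $M$. Apply
$\RHom_A(-, R')$ to both ends of (\ref{eqn:uniq}). Because $R'$ is dualizing, the
left end becomes $A$, and by (D3) the right end becomes $M$. Hence $M \cong A$, and
$R' \cong M^{\dag} \cong R$.

\medskip \noindent
Step 3. We find the rigid isomorphisms. After transporting $\rho'$ along an
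isomorphism from Step 2, we may assume that $R' = R$. The automorphisms of $R$ are
the morphisms $a \cdot \id_R$ with $a \in A^{\times}$. In particular
$\rho' = c \cdot \rho$ for some $c \in A^{\times}$.

We have $a \cdot \id_R = (a \cdot \id_A)^{\dag}$, so the functoriality of $\sigma$
gives
\[ \Sq(a \cdot \id_R) =
\sigma_A^{-1} \circ \bigl( (a \cdot \id_A) \ot_A (a \cdot \id_A) \bigr)^{\dag}
\circ \sigma_A = a^2 \cdot \id_{\Sq(R)} . \]
Therefore $a \cdot \id_R : (R, \rho) \to (R, \rho')$ is rigid if and only if
$c \, a \cdot \rho = a^2 \cdot \rho$. Since $\rho$ is an isomorphism and $R$ has
endomorphism ring $A$, this says that $c \, a = a^2$ in $A$. The only unit satisfying
this equation is $a = c$.
\end{proof}

\section{Application to Twisted Induction} \label{sec:twind}

For completeness we recall how Theorem \ref{thm:main} yields the second result
announced in \cite{OSY}. The deduction is formal, and is the one in
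\cite[Section 12]{OSY}.

For each EFT $\K$-ring $A$ let $(R_A, \rho_A)$ be its rigid dualizing complex, and
put $D_A := \RHom_A(-, R_A)$. For a $\K$-ring homomorphism $u : A \to B$ put
$L_u := B \Lot_A (-)$.

\begin{cor}
There is a pseudofunctor $\TwInd$ from EFT $\K$-rings to $\K$-linear triangulated
categories, with
\[ \TwInd(A) = \Df^{+}(A), \qquad \TwInd(u) = D_B \circ L_u \circ D_A . \]
Its unit isomorphisms are $\ev : \operatorname{Id} \iso D_A \circ D_A$. For
$A \xrightarrow{u} B \xrightarrow{v} C$, its composition isomorphism cancels
$D_B \circ D_B$ by means of $\ev$, and then applies
$L_v \circ L_u \cong L_{v \circ u}$.
\end{cor}

\begin{proof}
Objects of $\Df^{-}(A)$ have bounded above resolutions by free modules of finite
rank, so $L_u$ sends $\Df^{-}(A)$ to $\Df^{-}(B)$. With (D3), this shows that the
functors and isomorphisms in the statement exist. In a triple composition the two
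cancellations take place in disjoint positions, so by naturality they commute with
each other and with the tensor isomorphisms. The associativity axiom thus reduces to
the associativity of the tensor product. The unit axioms follow from the identity
$D_A(\ev_M) \circ \ev_{D_A(M)} = \id_{D_A(M)}$.
\end{proof}

Replacing $\TwInd(\id_A)$ by the identity functor, along $\ev$, gives the normalized
pseudofunctor of \cite{OSY}.

\end{document}
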